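\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

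\title{Classification of the limits of Stokes flows\\ in supercritically perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all scaling limits of the no-slip Stokes problem on arbitrary open sets $D^\eps\subset\R^d$, $d\ge3$, whose torsional rigidity $T(D^\eps)$ tends to zero. This is the regime in which Darcy's law is expected. Along a subsequence, the velocity divided by $T(D^\eps)$ converges for every continuous force $f$ to a divergence-free measure $Lf$, where $L$ is symmetric and nonnegative. We prove that $\langle f,Lf\rangle\le\int(I-M)f\cdot f\,dk$, where $k$ is the limit of the normalized torsion functions and $M$ is a field of nonnegative matrices of trace one. Our main result is that there is no other restriction: every triple $(k,M,L)$ satisfying this inequality is produced by smooth connected domains. In particular, up to a constant factor, every symmetric nonnegative operator with divergence-free values is a limit, however nonlocal it is. We also obtain the optimal bounds on a permeability tensor in terms of $k$. Finally, a uniform bound on the size of the pores does not restore Darcy's law: under such a bound every nonnegative operator on square-integrable solenoidal fields is still a limit if $d\ge3$, whereas this is false if $d=2$.
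\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
Let $D\subset\R^d$, $d\ge2$, be a bounded convex open set. Let $D^\eps\subset D$ be nonempty open sets, which represent the pores of a solid body. A viscous fluid driven through the pores by a force $f$ is described by
\begin{equation}\label{stokes}
-\Delta u^\eps+\nabla p^\eps=f,\quad \dv u^\eps=0\quad\text{in }D^\eps,\qquad u^\eps=0\quad\text{on }\partial D^\eps .
\end{equation}
If the solid is dense enough, then $u^\eps\to0$, and a rescaling of $u^\eps$ is expected to converge to the solution of Darcy's law
\begin{equation}\label{darcy}
u=K(f-\nabla p),\quad \dv u=0\quad\text{in }D,\qquad u\cdot\nu=0\quad\text{on }\partial D .
\end{equation}
This was proved for periodic media by Tartar \cite{Ta} and Allaire \cite{Al89,Al91}, and for classes of random media by Beliaev and Kozlov \cite{BK} and Giunti \cite{Gi}. See \cite{HH,Lo} for recent developments. All these results prescribe a structure for the solid. It is also known that poorly connected pores lead to models with several pressures \cite{BZK,MK}.

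For scalar equations no structure is needed. The unscaled limits of Dirichlet problems on arbitrary open sets were classified by Dal Maso and Mosco \cite{DM}. The case in which that limit vanishes was recently treated by Sato \cite{Sa}. Let $w_\Omega\in H^1_0(\Omega)$ solve $-\Delta w_\Omega=1$, and let $T(\Omega)=\int w_\Omega$ be the torsional rigidity. If $T(D^\eps)\to0$, then along a subsequence $w_{D^\eps}/T(D^\eps)$ converges to a probability measure $k$, the \emph{effective measure}. The solution of the Poisson problem with continuous source $f$, divided by $T(D^\eps)$, then converges to $kf$, and every $k$ occurs \cite[Theorem 3.1, Proposition 3.8]{Sa}. The relation $u=kf$ is presented there as a scalar counterpart of \eqref{darcy}. We address the problem for the fluid itself.

\begin{question}\label{q}
Which relations between force and velocity arise from \eqref{stokes} when $T(D^\eps)\to0$ and nothing else is assumed? How are they constrained by the effective measure?
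\end{question}

We give a complete answer in every dimension $d\ge3$.

\subsection{Overview of main results}
A \emph{flow} is a finite $\R^d$-valued measure $v$ on $\overline D$ such that $\int\nabla\phi\cdot dv=0$ for all $\phi\in C^\infty(\R^d)$. This includes the no-flux condition on $\partial D$. We write $\F=C(\overline D)^d$ and $\langle f,v\rangle=\int f\cdot dv$. A \emph{filtration law} is a bounded linear map $L$ from $\F$ to flows such that
\[
\langle f,Lg\rangle=\langle g,Lf\rangle,\qquad \langle f,Lf\rangle\ge0\qquad(f,g\in\F).
\]
Thus a filtration law is only required to be incompressible, reciprocal and dissipative. The map $f\mapsto u$ defined by \eqref{darcy} is an example. Below, $w^\eps=w_{D^\eps}$, all functions are extended by zero, and $\wk$ denotes weak convergence of measures on $\overline D$.

\begin{theorem}[Compactness and a universal bound]\label{thm:bound}
Let $d\ge2$ and $T(D^\eps)\to0$. There are a subsequence, a probability measure $k$ on $\overline D$, a Borel field $M$ of nonnegative symmetric matrices with $\tr M=1$, and a filtration law $L$, such that
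\begin{equation}\label{conv}
\frac{w^\eps}{T(D^\eps)}\wk k,\qquad
\frac{\nabla w^\eps\otimes\nabla w^\eps}{T(D^\eps)}\wk Mk,\qquad
\frac{u^\eps}{T(D^\eps)}\wk Lf\quad\text{for every }f\in\F .
\end{equation}
Moreover,
\begin{equation}\label{bound}
\langle f,Lf\rangle\le\int_{\overline D}(I-M)f\cdot f\,dk\qquad\text{for every }f\in\F .
\end{equation}
\end{theorem}

Our main result is the converse.

\begin{theorem}[Attainability]\label{thm:main}
Let $d\ge3$. Let $k$ be a probability measure on $\overline D$, let $M$ be a Borel field of nonnegative symmetric matrices with $\tr M=1$, and let $L$ be a filtration law satisfying \eqref{bound}. Then there are smooth connected open sets $D^\eps\Subset D$ with $T(D^\eps)\to0$ for which \eqref{conv} holds.
\end{theorem}

If the effective measure is not prescribed, \eqref{bound} only restricts the size of $L$.

\begin{corollary}\label{cor:all}
Let $d\ge3$. For every filtration law $L$ there are $c>0$ and smooth connected open sets $D^\eps\Subset D$ with $T(D^\eps)\to0$ such that $u^\eps/T(D^\eps)\wk cLf$ for every $f\in\F$.
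\end{corollary}

Conversely, if $u^\eps/\tau_\eps$ converges weakly for all $f\in\F$, with any normalization $\tau_\eps>0$, then the limit is a filtration law by the uniform boundedness principle. So filtration laws are exactly the possible limits. Among laws of the form \eqref{darcy}, we obtain the exact range of the permeability.

\begin{corollary}[Optimal bounds on the permeability]\label{cor:K}
Let $d\ge3$, let $k$ be a probability measure on $\overline D$, and let $K$ be a continuous field of positive definite symmetric matrices on $\overline D$. There are open sets with $T(D^\eps)\to0$, effective measure $k$ and limit law \eqref{darcy} if and only if
\begin{equation}\label{Kbound}
K\,dx\le Ik\qquad\text{and}\qquad \tr K\,dx\le(d-1)k .
\end{equation}
\end{corollary}

One may hope to recover Darcy's law by excluding pores of very different sizes. Let $\lambda(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta$. The condition $\lambda(D^\eps)\gtrsim T(D^\eps)^{-1}$, or equivalently $\n{w^\eps}_\infty\lesssim T(D^\eps)$, is the one under which the scalar theory extends to sources in $L^2$ \cite[Proposition 4.1]{Sa}. It does not make the limit local.

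\begin{theorem}[Pores of bounded size]\label{thm:pores}
Let $d\ge3$. Let $\K$ be a self-adjoint operator on $L^2(D)^d$ which vanishes on gradients and satisfies $0\le\K\le I$. There are open sets $D^\eps\Subset D$ and numbers $\tau_\eps\to0$ such that $\lambda(D^\eps)\ge c_d/\tau_\eps$ and
\[
u^\eps/\tau_\eps\to\K f\quad\text{weakly in }L^2(D)^d\text{ for every }f\in L^2(D)^d .
\]
Here $c_d>0$ depends only on $d$. If $\K\ne0$, then $\tau_\eps$ is comparable to $T(D^\eps)$.
\end{theorem}

Theorem \ref{thm:pores} is false for $d=2$ (Proposition \ref{prop:plane}). In the plane we prove Theorem \ref{thm:bound} and show that the Darcy law with permeability $(I-M)k$ is always attained. We do not classify the planar limits.

\medskip\noindent\textbf{Idea of the proofs.}
To prove \eqref{bound} we test the equation of $w^\eps$ with $f\cdot u^\eps$, in the spirit of \cite{Sa}. Incompressibility lets us replace the velocity gradient by the vorticity, and this produces the factor $I-M$. Theorem \ref{thm:main} is proved in three steps.

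\emph{Step 1: Darcy laws.} A thin fracture with normal $\nu$ has $M=\nu\otimes\nu$ and loses nothing in \eqref{bound}. Networks of such fractures approximate the Darcy law with permeability $(I-M)k$, for any $k$ and $M$.

\emph{Step 2: one can impose linear constraints at no cost.} To force $\langle g,u\rangle=0$ it suffices to make the field $g$ a pressure gradient in the pores. We cut the fractures into small plates and split each plate into many parallel sheets, labelled by a real number $y$. We then reconnect the sheets by wires so that $y$ increases by about $\int g$ along paths in the fluid. A flow with $\langle g,u\rangle=0$ has no mean drift in $y$, and therefore survives. The cost of the wires is a transport distance in the variables $(x,y)$, which is small. For $d\ge3$ the wires can avoid each other, and they can cross plates without exchanging fluid.

\emph{Step 3: projections are dense.} Step 2 produces orthogonal projections in the energy space of the Darcy law. In infinite dimensions, projections are weakly dense among the operators between $0$ and $I$.

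\medskip\noindent\textbf{Novelties of the present paper.}
The closest results we know are the closure theorems of Camar-Eddine and Seppecher. In dimension three, the limits of high-contrast diffusion energies are the Dirichlet forms \cite{CS02}, and those of elastic energies are all nonnegative objective lower semicontinuous quadratic forms \cite{CS03}. In the plane, equicoercive diffusion energies have local limits \cite{BC}. In these works one chooses the coefficients freely. Here only the shape of the pores can be chosen, and Theorem \ref{thm:main} identifies the limits exactly for each prescribed effective measure. To our knowledge, no classification was available for Stokes flow in the Darcy regime.

For statistically homogeneous media, the first inequality in \eqref{Kbound} is Torquato's bound on the permeability by the inverse trapping constant \cite{To}. We have not found the second one in the literature. For isotropic media in $\R^3$ it improves the first by the factor $2/3$, which is the classical ratio for dilute spheres.

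Several ingredients are borrowed. The permeability tensor of a family of fractures goes back to Snow \cite{Sn}. The link between the cheapest conducting connection and optimal transport is due to Bouchitt\'e and Buttazzo \cite{BB}. The density of projections is Halmos's \cite{Ha}. Passing to a covering in order to make a $1$-form exact is standard in topology.

\subsection{Organization of the paper}
Section \ref{s:prelim} sets up the variational framework. In Section \ref{s:main} we prove Theorem \ref{thm:bound}, reduce Theorem \ref{thm:main} to three propositions, derive the corollaries, and then prove the propositions. Section \ref{s:pores} treats pores of bounded size. Two technical lemmas are placed in the appendix.

\section{Preliminaries}\label{s:prelim}
\subsection{Notations}
\begin{itemize}
\item We assume $0\in D$. The convexity of $D$ is not needed for Theorem \ref{thm:bound}.
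\item For a unit vector $n$ we put $\Pi_n=I-n\otimes n$ and $\xi\wedge n=\xi\otimes n-n\otimes\xi$. The divergence of a matrix field is taken row by row. If the field is antisymmetric, its divergence is divergence-free.
\item For an oriented polygonal arc $\gamma$ from $z$ to $z'$, $|\gamma|$ is its length and $\cur\gamma$ is the vector measure $f\mapsto\int_\gamma f\cdot dx$. Thus $\dv\cur\gamma=\delta_z-\delta_{z'}$.
\item A \emph{plate} is a compact convex polytope of dimension $d-1$ contained in $D$. A \emph{network} $\Sigma$ is a connected finite union of plates. We write $\sigma=\HH^{d-1}|_\Sigma$, denote by $\nu$ a unit normal, and put $a_\Sigma=\Pi_\nu\sigma$.
\end{itemize}

\subsection{Filtration laws and permeabilities}
We identify a filtration law $L$ with its quadratic form $Q(f)=\langle f,Lf\rangle$. These are exactly the continuous nonnegative quadratic forms on $\F$ that vanish on gradients. By polarization, pointwise convergence of forms is the same as weak convergence of $Lf$ for every $f$.

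A \emph{permeability} is a finite measure $a$ on $\overline D$ with values in the nonnegative symmetric matrices. It is \emph{admissible} if its values lie in the convex cone
\[
\{(\tr B)I-B:\ B=B^T\ge0\},
\]
which is generated by the matrices $\Pi_n$ and contains $I$. Equivalently, $a=(I-M)k$ with $k$ a finite nonnegative measure, $M\ge0$ and $\tr M=1$. For a permeability $a$, a field $f\in\F$ and a vector measure $v$, put
\[
\n f_a^2=\int f\cdot da\,f,\qquad Q_a(f)=\inf_{\phi\in C^\infty(\R^d)}\n{f-\nabla\phi}_a^2,\qquad
E_a(v)=\sup_{g\in\F}\big(2\langle g,v\rangle-\n g_a^2\big).
\]
We call $Q_a$ the \emph{Darcy law} of $a$. For $a=K\,dx$ it is the law \eqref{darcy}. A law $Q$ satisfies $Q(f)\le\n f_a^2$ for all $f$ if and only if $Q\le Q_a$.

For a law $Q$ and a finite-dimensional subspace $G\subset\F$, put
\[
Q^G(f)=\min_{g\in G}Q(f-g).
\]
Replacing $G$ by a complement of $G\cap\{Q=0\}$ in $G$ does not change $Q^G$. So we may always assume that a given $Q$ is positive definite on $G$.

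\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item $E_a(v)<\infty$ if and only if $v=ah$ with $h\in L^2(a)$, and then $E_a(v)=\n h_a^2$. Also $E_{a+b}(v+v')\le E_a(v)+E_b(v')$.
\item $Q_a^G(f)$ is the maximum of $2\langle f,v\rangle-E_a(v)$ over the flows $v$ that annihilate $G$. The maximizer satisfies $\langle f,v\rangle=E_a(v)=Q_a^G(f)$.
\item $a\mapsto Q_a(f)$ is weakly upper semicontinuous.
\item $Q\mapsto Q^G(f)$ is continuous for pointwise convergence at every $Q$ that is positive definite on $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 follows from the definition and the Riesz representation theorem. The flows of finite energy that annihilate $G$ are the measures $ah$ with $h$ orthogonal in $L^2(a)$ to $G$ and to the gradients. Projecting $f$ onto this subspace gives item 2. Item 3 holds because $Q_a(f)$ is an infimum of weakly continuous functions of $a$. Finally, $Q^G(f)$ is a Schur complement in the matrix of $Q$ with respect to $f$ and a basis of $G$.
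\end{proof}

\begin{lemma}[cf.\ \cite{Ha}]\label{lem:halmos}
Let $Q\le Q'$ be laws, with $Q'$ of infinite rank. For every finite-dimensional $F\subset\F$ there is a finite-dimensional $G\subset\F$ such that $Q=(Q')^G$ on $F$.
\end{lemma}
\begin{proof}
Both forms descend to $\F/\{Q'=0\}$, on which $Q'$ defines an inner product. Choose an orthonormal basis $(e_i)$ of the image of $F$ that diagonalizes $Q$, and put $\kappa_i=Q(e_i)\in[0,1]$. Choose orthonormal vectors $e_i'$ orthogonal to this image. Let $G$ be spanned by representatives of the orthonormal vectors $\sqrt{1-\kappa_i}\,e_i+\sqrt{\kappa_i}\,e_i'$. Then
\[
(Q')^G\Big(\sum c_ie_i\Big)=\sum c_i^2-\sum(1-\kappa_i)c_i^2=Q\Big(\sum c_ie_i\Big).\qedhere
\]
\end{proof}

We put $a_0=I\,dx|_D$. The law $Q_{a_0}$ has infinite rank, since it equals $\n f_2^2$ for divergence-free $f\in C_c^\infty(D)^d$.

\subsection{Torsion functions and the Stokes problem}
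For a nonempty open $\Omega\subset D$, let $V(\Omega)=\{u\in H_0^1(\Omega)^d:\dv u=0\}$. The Stokes velocity $S_\Omega f\in V(\Omega)$ is the maximizer in
\[
Q_\Omega(f)=\max_{u\in V(\Omega)}\Big(2\int f\cdot u-\int|\nabla u|^2\Big)=\int f\cdot S_\Omega f=\n{\nabla S_\Omega f}_2^2 .
\]
Thus $u^\eps=S_{D^\eps}f$. We also associate with $\Omega$ the admissible permeability
\[
a_\Omega=\big(|\nabla w_\Omega|^2I-\nabla w_\Omega\otimes\nabla w_\Omega\big)\,dx ,
\]
whose trace has mass $(d-1)T(\Omega)$.

\begin{lemma}\label{lem:torsion}
Write $w=w_\Omega$ and $T=T(\Omega)$. For scalar or vector-valued $u\in H^1_0(\Omega)$,
\begin{equation}\label{poinc}
\n u_1\le T^{1/2}\n{\nabla u}_2,\qquad \n u_2\le C_dT^{\frac1{d+2}}\n{\nabla u}_2 .
\end{equation}
Consequently, for $f\in\F$ and $\varphi\in C^\infty(\R^d)$,
\begin{equation}\label{apriori}
Q_\Omega(f)\le T\n f_\infty^2,\qquad
\Big|\int\varphi\,(w-|\nabla w|^2)\Big|\le C_d\n{\nabla\varphi}_{L^\infty(D)}T^{1+\frac1{d+2}} .
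\end{equation}
\end{lemma}
\begin{proof}
We have $\int|u|=\int\nabla w\cdot\nabla|u|$ and $\n{\nabla w}_2^2=T$. This gives the first inequality. Inserting it in Nash's inequality $\n u_2^{1+2/d}\le C_d\n{\nabla u}_2\n u_1^{2/d}$ gives the second. The bound on $Q_\Omega$ follows from the first inequality. The last bound follows from the second and the identity $\int\varphi(w-|\nabla w|^2)=\int w\nabla w\cdot\nabla\varphi$.
\end{proof}

\begin{definition}
Let $\A$ be the set of pairs $(a,Q)$ for which there are smooth connected open sets $\Omega_j\Subset D$ and positive numbers $\tau_j\to0$ such that $a_{\Omega_j}/\tau_j\wk a$ and $Q_{\Omega_j}/\tau_j\to Q$ pointwise on $\F$.
\end{definition}

We give the set of pairs the product of the weak topology and the topology of pointwise convergence. The set $\A$ is invariant under multiplication by positive constants. It is also \emph{closed}. Indeed, $C(\overline D)$ is separable, and by \eqref{apriori} the mass of $a_\Omega/\tau$ controls the norm of $Q_\Omega/\tau$, so a diagonal argument applies.

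\section{Main results}\label{s:main}
\subsection{Compactness and the universal bound}
Theorem \ref{thm:bound} comes from an inequality for a single open set.

\begin{proposition}\label{prop:bound}
For every nonempty open $\Omega\subset D$ and every $f\in C^\infty(\R^d)^d$,
\[
Q_\Omega(f)^{1/2}\le\n f_{a_\Omega}+C_d\n{\nabla f}_{L^\infty(D)}T(\Omega)^{\frac12+\frac1{d+2}} .
\]
\end{proposition}
\begin{proof}
Let $u=S_\Omega f$ and $w=w_\Omega$, and sum over repeated indices. Since $f\cdot u\in H_0^1(\Omega)$,
\[
\n{\nabla u}_2^2=\int f\cdot u=\int\nabla w\cdot\nabla(f\cdot u)=\int f_j\,\partial_iw\,\partial_iu_j+\int u_j\,\partial_if_j\,\partial_iw .
\]
Since $\dv u=0$, we have $\int\partial_i(wf_j)\,\partial_ju_i=0$. Subtracting this identity gives
\[
\n{\nabla u}_2^2=\sum_{i<j}\int(f_j\partial_iw-f_i\partial_jw)(\partial_iu_j-\partial_ju_i)+\int u_j\,\partial_if_j\,\partial_iw-\int w\,\partial_if_j\,\partial_ju_i .
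\]
Now $\sum_{i<j}(f_j\partial_iw-f_i\partial_jw)^2=|f|^2|\nabla w|^2-(f\cdot\nabla w)^2$. Moreover $\sum_{i<j}\n{\partial_iu_j-\partial_ju_i}_2^2=\n{\nabla u}_2^2$, again because $\dv u=0$. So the first term is at most $\n f_{a_\Omega}\n{\nabla u}_2$. By \eqref{poinc}, applied to $u$ and to $w$, the other two are at most $C_d\n{\nabla f}_{L^\infty(D)}T(\Omega)^{\frac12+\frac1{d+2}}\n{\nabla u}_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The nonnegative matrix measures $\nabla w^\eps\otimes\nabla w^\eps/T(D^\eps)$ have traces of mass one. A subsequence therefore converges to a measure $Mk$ as in the statement. By \eqref{apriori}, $w^\eps/T(D^\eps)\wk k$, and the forms $Q_{D^\eps}/T(D^\eps)$ are equibounded on $\F$. Along a further subsequence they converge pointwise, and the limit vanishes on gradients. This proves \eqref{conv}. Since $a_{D^\eps}/T(D^\eps)\wk(I-M)k$, Proposition \ref{prop:bound} gives \eqref{bound} for smooth $f$, and hence for all $f\in\F$.
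\end{proof}

\subsection{Attainability}
Theorem \ref{thm:main} rests on the following propositions. Their proofs are given in Subsections \ref{s:fract}--\ref{s:constr}.

\begin{proposition}[Thin fractures]\label{prop:fract}
Let $d\ge2$. For every network $\Sigma$ we have $(a_\Sigma,Q_{a_\Sigma})\in\A$.
\end{proposition}

\begin{proposition}[Density of networks]\label{prop:dense}
Let $d\ge2$ and let $a$ be admissible. Then $(a,Q_a)$ lies in the closure of the set of pairs $(sa_\Sigma,Q_{sa_\Sigma})$, where $s>0$ and $\Sigma$ is a network.
\end{proposition}

\begin{proposition}[Linear constraints]\label{prop:constr}
Let $d\ge3$, let $\Sigma$ be a network, and let $G\subset\F$ be finite-dimensional. Then $(a_\Sigma,Q^G_{a_\Sigma})$ lies in the closure of the set of pairs $(b,Q_b)$ with $b$ admissible.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Recall that $\A$ is a closed cone. By Propositions \ref{prop:fract} and \ref{prop:dense}, $(b,Q_b)\in\A$ for every admissible $b$. This part also holds for $d=2$. By Proposition \ref{prop:constr}, $(sa_\Sigma,Q_{sa_\Sigma}^G)\in\A$ for all $s$, $\Sigma$ and $G$. Proposition \ref{prop:dense} and Lemma \ref{lem:dual}(4) then give $(b,Q_b^G)\in\A$ for every admissible $b$ and every $G$.

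Let $a=(I-M)k$ and let $Q$ be the form of $L$. For $t>0$ the permeability $b=a+ta_0$ is admissible, $Q\le Q_a\le Q_b$, and $Q_b\ge tQ_{a_0}$ has infinite rank. By Lemma \ref{lem:halmos}, $Q$ agrees with some $Q_b^G$ on any given finite subset of $\F$. Hence $(a+ta_0,Q)\in\A$, and letting $t\to0$ gives $(a,Q)\in\A$.

Let $\Omega_j$ and $\tau_j$ be as in the definition of $\A$. Taking traces, we get $T(\Omega_j)/\tau_j\to1$ and $|\nabla w_{\Omega_j}|^2/\tau_j\wk k$. Together with \eqref{apriori}, this yields the three limits in \eqref{conv}.
\end{proof}

\subsection{Consequences and examples}
\begin{proof}[Proof of Corollary \ref{cor:all}]
We use the ``little'' Grothendieck theorem \cite[Section 5]{Pi}: if $X$ is compact, every continuous nonnegative quadratic form on $C(X)$ is bounded above by $f\mapsto\int f^2\,dm$ for some finite measure $m$. Applying it with $X=\overline D\times\{1,\dots,d\}$, we find a probability measure $k$ and $C>0$ such that $\langle f,Lf\rangle\le C\int|f|^2\,dk$. Then $cL$ satisfies \eqref{bound} with $M=I/d$ and $c=(d-1)/(dC)$.
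\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:K}]
Assume \eqref{Kbound} and write $K\,dx=K'k$. Then $B=I-K'$ satisfies $B\ge0$ and $\tr B\ge1$. With $M=B/\tr B$ we get $K'\le I-M$, so Theorem \ref{thm:main} applies.

Conversely, let $a=(I-M)k$ be given by Theorem \ref{thm:bound}. For divergence-free $v\in C_c^\infty(D)^d$, the force $K^{-1}v$ produces the velocity $v$. So \eqref{bound} gives $\int K^{-1}v\cdot v\le\n{K^{-1}v}_a^2$. Let $\varphi\in C_c^\infty(D)$ and $\xi\in\R^d$, let $n\perp\xi$ be a unit vector, and take
\[
v=j^{-1}\dv\big(\varphi\sin(jn\cdot x+\theta)\,\xi\wedge n\big)=\varphi\cos(jn\cdot x+\theta)\,\xi+O(j^{-1}).
\]
Add the inequalities for $\theta=0$ and $\theta=\pi/2$, and let $j\to\infty$. We obtain $\int\varphi^2K^{-1}\xi\cdot\xi\le\n{\varphi K^{-1}\xi}_a^2$. Thus $K^{-1}(a-K\,dx)K^{-1}\ge0$ on $D$, so $K\,dx\le(I-M)k$. This implies \eqref{Kbound}.
\end{proof}

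\begin{example}[Action at a distance]
Let $d\ge3$. Let $v=v_1+v_2$, where $v_1$ and $v_2$ are nonzero flows supported in disjoint closed balls, and $k=|v|$ has mass one. Put $Lf=\langle f,v\rangle v$ and $M=n\otimes n$, where $n$ is a Borel unit field orthogonal to $v$. Then \eqref{bound} holds by Jensen's inequality. In the limit medium, a force in the first ball drives a flow in the second, although the effective measure vanishes between them. So the locality of the scalar theory \cite[Proposition 3.14]{Sa} has no analogue for Stokes flow.
\end{example}

\begin{example}[Prescribed macroscopic equations]
Let $d\ge3$ and let $A$ be the Stokes operator of $D$, composed with the Leray projection where needed. For any Borel function $0\le\psi\le1$, Theorem \ref{thm:pores} applies to $\psi(A)$. Hence Brinkman's equation $u+Au=f$ and the fractional equations $u+A^su=f$ arise as rescaled limits, in the same regime as Darcy's law.
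\end{example}

\subsection{Proof of Proposition \ref{prop:fract}}\label{s:fract}
Let $N_h=\{x:\dist(x,\Sigma)<h\}$ and $\tau=\frac23h^3$. For small $h$ choose a smooth connected open set $\Omega_h$ with $N_{h-h^2}\subset\Omega_h\subset N_h\Subset D$, and put $w=w_{\Omega_h}$. Let $\Sigma^{\rm reg}$ be the set of points near which $\Sigma$ coincides with a hyperplane. It is relatively open and has full $\sigma$-measure. We have $|N_h|=2h\sigma(\Sigma)+o(h)$.

\emph{Step 1: upper bound on the torsional rigidity.}
Fix a direction transversal to all the plates. Every line in this direction meets $N_h$ in a set of length at most $Ch$. Hence $\n\varphi_2\le Ch\n{\nabla\varphi}_2$ on $H_0^1(N_h)$. It follows that $T(\Omega_h)\le Ch^3$ and $\n w_2\le Ch^{5/2}$.

Let $\Sigma'\subset\Sigma^{\rm reg}$ be compact. For small $h$ the segments $\{x+t\nu(x):|t|<h\}$, $x\in\Sigma'$, are disjoint, and their endpoints lie outside $N_h$. On almost every such segment,
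\[
\int_{-h}^h\big(2w-|\partial_tw|^2\big)\,dt\le\tfrac23h^3=\tau .
\]
The rest of $N_h$ has volume $2h\sigma(\Sigma\setminus\Sigma')+o(h)$. Therefore
\[
T(\Omega_h)=\int\big(2w-|\nabla w|^2\big)\le\tau\sigma(\Sigma')+Ch^3\big(\sigma(\Sigma\setminus\Sigma')+o(1)\big)^{1/2}.
\]
Since $\Sigma'$ is arbitrary,
\begin{equation}\label{Tupper}
\limsup_{h\to0}T(\Omega_h)/\tau\le\sigma(\Sigma).
\end{equation}

\emph{Step 2: test functions by convolution.}
Let $\theta\in C_c^\infty(-1,1)$ be even with $\int\theta=1$, and put $\beta=\frac23\int\theta'^2$. Approximating $\frac34(1-t^2)$, we can make $\beta$ arbitrarily close to $1$. Let $\eta$ be the radial function of Lemma \ref{lem:kernel}, whose integrals over parallel hyperplanes give $\theta$. For $g\in L^2(\sigma)$ put
\[
g_h=\eta_h*(g\sigma),\qquad\eta_h=h^{-d}\eta(\cdot/h).
\]
Then $g_h\in C_c^\infty(\Omega_h)$ for small $h$. We claim that
\begin{equation}\label{gh}
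g_h\wk g\sigma,\qquad\tau\,\nabla g_h\otimes\nabla g_h\wk\beta g^2\,\nu\otimes\nu\,\sigma .
\end{equation}
The first limit is clear. For the second, note that $\int|\nabla\eta_h|\,dx\le Ch^{-1}$ and $\int|\nabla\eta_h(x-y)|\,d\sigma(y)\le Ch^{-2}$. The Schur test gives $\tau\n{\nabla g_h}_2^2\le C\n g_{L^2(\sigma)}^2$. So we may assume that $g$ is smooth and compactly supported in $\Sigma^{\rm reg}$. In that case
\[
\nabla g_h(x+t\nu)=h^{-2}\theta'(t/h)\,g(x)\,\nu+O(h^{-1}),
\]
and the claim follows.

\emph{Step 3: the permeability.}
Let $\psi=\tau g_h$ with $g=1$. By \eqref{Tupper} and \eqref{gh},
\[
\limsup_{h\to0}\frac{\n{\nabla(w-\psi)}_2^2}{\tau}=\limsup_{h\to0}\frac{T(\Omega_h)-2\int\psi+\n{\nabla\psi}_2^2}{\tau}\le(\beta-1)\sigma(\Sigma).
\]
Also $\nabla\psi\otimes\nabla\psi/\tau\wk\beta\,\nu\otimes\nu\,\sigma$. Letting $\beta\to1$, we conclude that $\nabla w\otimes\nabla w/\tau\wk\nu\otimes\nu\,\sigma$. Thus $a_{\Omega_h}/\tau\wk a_\Sigma$.

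\emph{Step 4: the law.}
Proposition \ref{prop:bound} and Step 3 give $\limsup Q_{\Omega_h}(f)/\tau\le Q_{a_\Sigma}(f)$. For the lower bound, let $g\sigma$ be the optimal flow of Lemma \ref{lem:dual}(2), with $G=\{0\}$. The vector field $g\in L^2(\sigma)^d$ satisfies $\int f\cdot g\,d\sigma=\int|g|^2\,d\sigma=Q_{a_\Sigma}(f)$. Convolution preserves the divergence constraint, also at the junctions of the plates. So $\tau g_h\in V(\Omega_h)$, and by \eqref{gh}
\[
Q_{\Omega_h}(f)/\tau\ge2\int f\cdot g_h-\tau\n{\nabla g_h}_2^2\longrightarrow(2-\beta)Q_{a_\Sigma}(f).
\]
Letting $\beta\to1$ completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:dense}}\label{s:dense}
Fix finitely many forces and their optimal flows for $a$. By Lemma \ref{lem:dual}(2)--(3), it suffices to find $sa_\Sigma$ weakly close to $a$ with the following property: each of these flows $v$ is weakly close to a flow whose energy for $sa_\Sigma$ is at most $E_a(v)$ plus a small error. We do so by three successive approximations. The permeabilities will not depend on $v$, so we follow a single flow.

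\emph{Step 1: smoothing.}
Let $B(0,r_0)\subset D$ and $0<t<1$. For a measure $m$ on $\overline D$, let $m^t$ be obtained by pushing each component forward by $x\mapsto(1-t)x$, and then convolving with a nonnegative mollifier $\zeta$ supported in $B(0,tr_0/2)$. By convexity, $m^t$ is smooth and compactly supported in $U=(1-t/3)D\Subset D$. The permeability $a^t$ is admissible and $v^t$ is a flow. As $t\to0$ they converge weakly to $a$ and $v$. For $g\in\F$ put $g_y(x)=g((1-t)x+y)$. Then
\[
2\langle g,v^t\rangle-\n g_{a^t}^2=\int\zeta(y)\big(2\langle g_y,v\rangle-\n{g_y}_a^2\big)\,dy\le E_a(v).
\]
Hence $\int_U(a^t+tI)^{-1}v^t\cdot v^t\le E_a(v)$. We may thus replace $(a,v)$ by $((a^t+tI)\,dx|_U,v^t)$.

\emph{Step 2: piecewise constant fields.}
By the Poincar\'e lemma with compact supports, $v^t=\dv\Psi$ for an antisymmetric $\Psi\in C_c^\infty(U)^{d\times d}$. Take the standard triangulation of a cubic grid of small mesh, and keep the simplices $W$ that meet $U$. They lie in $D$, and their union is connected. Let $b_W$ be the value of $a^t+tI$ at the barycenter of $W$. Replace $\Psi$ by its continuous piecewise affine interpolant. The divergence of the interpolant is a flow, equal to a constant $v_W$ on each $W$ and zero elsewhere, and it converges uniformly to $v^t$ as the mesh tends to zero. The energies converge as well. We may thus assume
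\[
a=\sum_Wb_W\,dx|_W,\qquad v=\sum_Wv_W\,dx|_W .
\]

\emph{Step 3: fractures.}
We have $b_W=(\tr B)I-B$ with $B$ positive definite. Let $c_1,\dots,c_d>0$ be the eigenvalues of $B$, with orthonormal eigenvectors $n_i$. Put $\xi_i=c_i\Pi_{n_i}b_W^{-1}v_W$. Then $\xi_i\perp n_i$ and
\begin{equation}\label{split}
b_W=\sum_ic_i\Pi_{n_i},\qquad v_W=\sum_i\xi_i,\qquad\sum_i\frac{|\xi_i|^2}{c_i}=b_W^{-1}v_W\cdot v_W .
\end{equation}
For $s>0$, let $\Sigma_{W,i}$ be the intersection of $W$ with a family of hyperplanes normal to $n_i$, spaced by $s/c_i$ and avoiding the vertices of $W$. Let $\Sigma$ be the union of all the $\Sigma_{W,i}$ and all the boundaries $\partial W$. It is a network. As $s\to0$ we have $s\HH^{d-1}|_{\Sigma_{W,i}}\wk c_i\,dx|_W$, while the boundaries have weight $O(s)$. Hence $sa_\Sigma\wk a$.

Let $\Theta_{W,i}$ be the sawtooth function of $x\cdot n_i$ which has slope $-1$, jumps by $s/c_i$ across each hyperplane of the family, and satisfies $|\Theta_{W,i}|\le s/c_i$. With $\nu_W$ the outer normal of $W$,
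\[
\dv\big(1_W\Theta_{W,i}\,\xi_i\wedge n_i\big)=\frac s{c_i}\,\xi_i\,\HH^{d-1}|_{\Sigma_{W,i}}-\xi_i\,dx|_W-\Theta_{W,i}\,(\xi_i\wedge n_i)\nu_W\,\HH^{d-1}|_{\partial W}.
\]
The last term is tangent to $\partial W$ and has density $O(s)$. Add all these flows to $v$ and call the result $v_s$. By \eqref{split} the volume terms cancel, so $v_s$ is a tangential flow on $\Sigma$. Moreover $v_s\wk v$, and
\[
E_{sa_\Sigma}(v_s)=\sum_{W,i}\frac s{c_i^2}|\xi_i|^2\,\HH^{d-1}(\Sigma_{W,i})+O(s)\longrightarrow\sum_{W,i}|W|\frac{|\xi_i|^2}{c_i}=E_a(v).\tag*{\qed}
\]

\subsection{Proof of Proposition \ref{prop:constr}}\label{s:constr}
Write $a=a_\Sigma$. Let $g_1,\dots,g_N$ be a basis of $G$, and let $\mathbf g(x)$ be the $N\times d$ matrix with rows $g_i(x)$. Fix $f_1,\dots,f_J\in\F$, and let $v^j=u^j\sigma$ be the maximizers of Lemma \ref{lem:dual}(2) for $Q_a^G(f_j)$. Thus $u^j\in L^2(\sigma)^d$ is tangential, $v^j$ is a flow, and
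\begin{equation}\label{nodrift}
\int\mathbf g\,u^j\,d\sigma=0 .
\end{equation}
In this proof $C$ depends on these data, but not on $\delta\in(0,1)$. We shall construct an admissible $b$ and flows $\tilde v^j$ such that $b\wk a$ and $\tilde v^j\wk v^j$ as $\delta\to0$, and
\begin{equation}\label{goal}
E_b(\tilde v^j)\le E_a(v^j)+C\delta,\qquad Q_b(g_i)\le C\delta .
\end{equation}
This suffices. Indeed, the first inequality gives $\liminf Q_b(f_j)\ge Q_a^G(f_j)$. The second, together with Lemma \ref{lem:dual}(3), gives for every $g\in G$
\[
\limsup Q_b(f_j)^{1/2}\le\limsup\big(Q_b(f_j-g)^{1/2}+Q_b(g)^{1/2}\big)\le Q_a(f_j-g)^{1/2}.
\]
All geometric choices below are made for the $J$ flows simultaneously. We omit the index $j$ when possible. Throughout, $\phi=\phi(x,y)$ denotes an arbitrary smooth function on $\R^d\times\R^N$ with $|\nabla\phi|\le1$.

\emph{Step 1: the lifted flow is almost divergence-free.}
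Choose a probability density $\rho\in C_c^\infty(\R^N)$ with $\n{\nabla\rho}_1\le\delta$, by dilating a fixed one. Put
\[
\Lambda(\phi)=\int_{\R^N}\int_\Sigma\big(u\cdot\nabla_x\phi+\mathbf gu\cdot\nabla_y\phi\big)\,d\sigma(x)\,\rho(y)\,dy .
\]
The first term vanishes because $u\sigma$ is a flow. The second equals $\int\mathbf gu\cdot H\,d\sigma$, where $H(x)=-\int\phi(x,y)\nabla\rho(y)\,dy$. The function $H$ is $\delta$-Lipschitz, and by \eqref{nodrift} we may subtract a constant from it. Hence
\begin{equation}\label{Lambda}
|\Lambda(\phi)|\le C\delta .
\end{equation}

\emph{Step 2: plates and sheets.}
Choose finitely many pairwise disjoint small plates $P\subset\Sigma$, points $x_P\in P$, and smooth tangential fields $u_P$ compactly supported in the relative interior of $P$, such that
\[
\sigma\Big(\Sigma\setminus\bigcup P\Big)\le\delta,\qquad\Big\|u-\sum u_P\Big\|_{L^2(\sigma)}\le\delta,\qquad|\mathbf g-\mathbf g(x_P)|\le\delta\ \text{ near }P .
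\]
Let $\mu_P$ be the tangential divergence of $u_P$, and put $Y_{P,y}(x)=y+\mathbf g(x_P)(x-x_P)$. Integrating by parts on $P$ and changing variables in $y$, we find
\begin{multline*}
-\sum_P\int\rho(y)\int_P\mu_P(x)\,\phi(x,Y_{P,y}(x))\,d\sigma\,dy\\
=\sum_P\int\!\!\int_P\big(u_P\cdot\nabla_x\phi+\mathbf g(x_P)u_P\cdot\nabla_y\phi\big)\,\rho\big(y-\mathbf g(x_P)(x-x_P)\big)\,d\sigma\,dy .
\end{multline*}
Since $\n{\rho(\cdot-z)-\rho}_1\le\delta|z|$, the right-hand side differs from $\Lambda(\phi)$ by at most $C\delta$.

The inner integral on the left is Lipschitz in $y$, with constant $\n{\mu_P}_{L^1(P)}$ independent of $\phi$. So, at the price of a further error $\delta$, we can replace $\rho\,dy$ by a finitely supported probability measure $\sum_\alpha\rho_\alpha\delta_{y_\alpha}$ with $\rho_\alpha>0$. Choose distinct numbers $t_\alpha\in(0,\delta)$, and define the \emph{sheets}
\[
P_\alpha=P+t_\alpha\nu_P .
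\]
We take the $t_\alpha$ so small that the sheets are pairwise disjoint and lie in $D$, that $|\mathbf g-\mathbf g(x_P)|\le\delta$ on $P_\alpha$, and that $\max_\alpha t_\alpha\sum_P\n{\mu_P}_{L^1(P)}\le\delta$. Let $X$ be the union of the sheets. At the point $x+t_\alpha\nu_P$ of $P_\alpha$, define
\[
Y=Y_{P,y_\alpha}(x),\qquad\bar\rho=\rho_\alpha,\qquad\bar u=\rho_\alpha u_P(x),\qquad\mu=\rho_\alpha\mu_P(x).
\]
Put $\bar b=\bar\rho\,\Pi_\nu\HH^{d-1}|_X$ and $\bar v=\bar u\,\HH^{d-1}|_X$. Then $\bar b\wk a$ and $\bar v\wk v$ as $\delta\to0$. Also
\begin{equation}\label{barv}
E_{\bar b}(\bar v)=\sum_P\n{u_P}_{L^2(P)}^2\le E_a(v)+C\delta,\qquad\dv\bar v=\mu\,\HH^{d-1}|_X .
\end{equation}
For $x\in X$ write $\hat x=(x,Y(x))$. By \eqref{Lambda} and the estimates above,
\begin{equation}\label{KR}
\Big|\int_X\mu(x)\,\phi(\hat x)\,d\HH^{d-1}\Big|\le C\delta .
\end{equation}

\emph{Step 3: terminals.}
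Divide the sheets into convex cells $R$ of diameter at most $r$, where $r\n\mu_{L^1(X)}\le\delta$. Choose a point $z_R$ in the relative interior of each cell. We call these points \emph{terminals}. With $\cur{z,x}$ the segment from $z$ to $x$, put
\[
m=\sum_R\int_R\mu(x)\,\cur{z_R,x}\,d\HH^{d-1}(x),\qquad\mu_{z_R}=\int_R\mu\,d\HH^{d-1}.
\]
The measure $m$ is tangential and has mass at most $\delta$. Polar coordinates around $z_R$ show that it has a density with respect to $\HH^{d-1}|_X$, still denoted by $m$, which on $R$ is at most $\n\mu_\infty r^{d-1}|x-z_R|^{2-d}$. In particular, this density is bounded away from the terminals. We have
\[
\dv(\bar v+m)=\sum_z\mu_z\delta_z,\qquad\sum_z\mu_z=0,
\]
where the sums run over the terminals. On each sheet the map $x\mapsto\hat x$ is $C$-Lipschitz. So \eqref{KR} gives $|\sum_z\mu_z\phi(\hat z)|\le C\delta$.

Put $\ell_{zz'}=|\hat z-\hat z'|$. By Kantorovich--Rubinstein duality on the finite set of points $\hat z$, there are numbers $\pi^j_{zz'}\ge0$, indexed by ordered pairs of distinct terminals, such that
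\begin{equation}\label{plan}
\sum_z\mu_z^j\delta_z=\sum_{z\ne z'}\pi^j_{zz'}(\delta_{z'}-\delta_z),\qquad\sum_{z\ne z'}\pi^j_{zz'}\ell_{zz'}\le C\delta .
\end{equation}

\emph{Step 4: wires.}
For each ordered pair with $\pi_{zz'}:=\sum_j\pi^j_{zz'}>0$, we choose a \emph{wire} $\gamma=[z,q]\cup[q,z']$. Here $q\in D$ is close to the midpoint, so that $|\gamma|\le2|z-z'|$. We choose the points $q$ one after another, outside
\begin{itemize}
\item the hyperplanes containing the sheets,
\item the lines through two terminals,
\item the affine hulls of a terminal and a segment of an earlier wire.
\end{itemize}
Since $d\ge3$, these sets are Lebesgue null. As a result, each wire meets $X$ in a finite set and contains no terminal except its endpoints, and two wires meet only at common endpoints.

Write $\pi_\gamma$, $\pi^j_\gamma$ and $\ell_\gamma$ for the numbers attached to the endpoints of $\gamma$, and note that $|\gamma|\le2\ell_\gamma$. Define
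\begin{gather*}
b=\Big(\bar\rho+\sum_j|m^j|\Big)\Pi_\nu\HH^{d-1}|_X+\sum_\gamma b_\gamma,\qquad b_\gamma=\frac{\pi_\gamma|\gamma|}{\ell_\gamma}\,I\,\HH^1|_\gamma,\\
\tilde v^j=\bar v^j+m^j+\sum_\gamma\pi_\gamma^j\cur\gamma .
\end{gather*}
Then $b$ is admissible, and $\tilde v^j$ is a flow by \eqref{plan}. The mass of $b_\gamma$ is at most $C\pi_\gamma\ell_\gamma$. So $b-\bar b$ and $\tilde v^j-\bar v^j$ have mass at most $C\delta$, which gives the required weak convergences. By Lemma \ref{lem:dual}(1), \eqref{barv} and \eqref{plan},
\[
E_b(\tilde v^j)\le E_{\bar b}(\bar v^j)+\n{m^j}_{L^1(X)}+\sum_\gamma\frac{(\pi^j_\gamma)^2}{\pi_\gamma}\ell_\gamma\le E_a(v^j)+C\delta .
\]

\emph{Step 5: $g_i$ is almost a pressure gradient.}
On a sheet $P_\alpha$, the component $Y_i$ is the restriction of an affine function $\phi_{P_\alpha}$ with gradient $g_i(x_P)$. So $|g_i-\nabla\phi_{P_\alpha}|\le\delta$ on $P_\alpha$.

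For a wire $\gamma$ from $z$ to $z'$, let $\phi_\gamma$ be the affine function with gradient parallel to $z'-z$ that agrees with $Y_i$ at $z$ and $z'$. Then $|\nabla\phi_\gamma|\le2\ell_\gamma/|\gamma|$, and therefore
\[
\n{g_i-\nabla\phi_\gamma}_{b_\gamma}^2\le\frac{2\pi_\gamma|\gamma|^2}{\ell_\gamma}\Big(\n{g_i}_\infty^2+\frac{4\ell_\gamma^2}{|\gamma|^2}\Big)\le C\pi_\gamma\ell_\gamma .
\]
At a terminal, the functions attached to all the pieces that meet there take the same value. Any other common point of two pieces lies on exactly one wire and one sheet, and the density of the sheet is bounded near it. Thus Lemma \ref{lem:glue} applies, and
\[
Q_b(g_i)\le C\delta^2+C\sum_\gamma\pi_\gamma\ell_\gamma\le C\delta .
\]
This proves \eqref{goal}.\qed

\section{Square-integrable forces and pores of bounded size}\label{s:pores}
The permeabilities constructed above are very singular. For Theorem \ref{thm:pores} we use instead pipes of a single radius, which fill a fixed fraction of the volume.

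\begin{proof}[Proof of Theorem \ref{thm:pores}]
We have $\n{S_\Omega}_{L^2\to L^2}\le\lambda(\Omega)^{-1}$, and $\F$ is separable and dense in $L^2(D)^d$. So it suffices to approximate the form of $\K$ on a given finite subset of $\F$ by $Q_\Omega/\tau$, with $\tau$ arbitrarily small and $\lambda(\Omega)\ge c_d/\tau$. This form is at most $Q_{a_0}$. By Lemma \ref{lem:halmos} we may replace it by $Q_{a_0}^G$, where $Q_{a_0}$ is positive definite on $G=\operatorname{span}(g_1,\dots,g_N)$. We choose four parameters in turn: a mesh $\ell$, integer vectors $\omega_e$, and large integers $H$ and $m$.

\emph{Step 1: a lattice.}
Consider the edges of $\ell\Z^d$ that lie in $D$ at distance more than $3d\ell$ from $\partial D$, each oriented in the positive coordinate direction. Let $\Gamma$ be the connected component of $0$ in this graph. A \emph{cycle} is a family $(\Phi_e)$ satisfying Kirchhoff's law at every vertex. The flows carried by $\Gamma$ are exactly the measures $\sum\Phi_e\cur e$ with $\Phi$ a cycle. Indeed, testing with a cutoff function times a transversal coordinate shows that a flow is tangent to each edge. It is then constant along the edge, and it has no atom at a vertex.

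Let $t_e$ be the direction of $e$, and put $a_\ell=\ell^{d-1}\sum_et_e\otimes t_e\,\HH^1|_e$. Then $a_\ell\wk a_0$ as $\ell\to0$, and a cycle has energy $\ell^{2-d}\sum\Phi_e^2$. If $v\in C_c^\infty(D)^d$ is divergence-free, its fluxes through the faces of the dual lattice form a cycle. This cycle converges weakly to $v$, and its energy converges to $\n v_2^2$. Such fields $v$ are dense among the flows in $L^2$, by the smoothing of Subsection \ref{s:dense}. Hence $Q_{a_\ell}\to Q_{a_0}$ and $Q_{a_\ell}^G\to Q_{a_0}^G$, by Lemma \ref{lem:dual}.

Fix $\ell$ small, and write $f_e=\langle f,\cur e\rangle$. The $N$ constraints $\sum_e\Phi_e(g_i)_e=0$ are linearly independent on cycles, because $Q_{a_\ell}$ is positive definite on $G$. We may therefore replace their coefficients by nearby rational numbers and clear denominators. In this way $Q_{a_\ell}^G$ is approximated by
\[
Q_1(f)=\max\Big\{2\sum_e\Phi_ef_e-\ell^{2-d}\sum_e\Phi_e^2:\ \Phi\text{ a cycle},\ \sum_e\Phi_e\omega_e=0\Big\},\qquad\omega_e\in\Z^N .
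\]

\emph{Step 2: a finite piece of a covering.}
Let $\mathcal I=\{1,\dots,H\}^N$ and $n=H^N$. Let $\tilde\Gamma$ be the graph with vertices $(x,\alpha)$, where $x$ is a vertex of $\Gamma$ and $\alpha\in\mathcal I$. For each edge $e$ from $x$ to $x'$, it has an edge $(e,\alpha)$ from $(x,\alpha)$ to $(x',\alpha+\omega_e)$, provided both labels lie in $\mathcal I$. Put
\[
Q_2(f)=\max\Big\{2\sum_{e,\alpha}\phi_{e,\alpha}f_e-n\ell^{2-d}\sum_{e,\alpha}\phi_{e,\alpha}^2:\ \phi\text{ a cycle of }\tilde\Gamma\Big\}.
\]
We claim that $Q_2\to Q_1$ as $H\to\infty$.

If $\phi$ is a cycle of $\tilde\Gamma$, then $\Phi_e=\sum_\alpha\phi_{e,\alpha}$ is a cycle of $\Gamma$. It satisfies $\sum\Phi_e\omega_e=0$, because $\omega_e$ is the increment of the function $(x,\alpha)\mapsto\alpha$. Since $\Phi_e^2\le n\sum_\alpha\phi_{e,\alpha}^2$, we get $Q_2\le Q_1$.

Conversely, the cycles with $\sum\Phi_e\omega_e=0$ are spanned by integer ones. As $\Gamma$ is connected, each integer cycle is traced by a closed walk. The constraint says that the lifts of this walk are closed. The lift starting from the label $\alpha$ stays in $\tilde\Gamma$ unless $\alpha$ is within a bounded distance of the boundary of $\mathcal I$. Sum the lifts that stay in $\tilde\Gamma$, divide by $n$, and extend by linearity. For each constrained cycle $\Phi$ we obtain a cycle $\phi$ with $\phi_{e,\alpha}=\Phi_e/n$, except on $O(n/H)$ edges where $\phi_{e,\alpha}=O(1/n)$. This proves the claim. We fix $H$ large.

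\emph{Step 3: pipes.}
Put $s=\ell/m$. We describe the domain in units of $s$, so that the vertices of $\Gamma$ lie in $m\Z^d$. Let $r=(10d)^{-1}n^{-1/(d-1)}$. For $i=1,\dots,d$, choose discs $B_{i,\alpha}\subset\R^{d-1}$, $\alpha\in\mathcal I$, of radius $r$, whose concentric doubles are disjoint and contained in $(\frac{i-1}d,\frac id)^{d-1}$. Let $\mathcal P$ be the union of the infinite cylinders in direction $i$ with cross-sections $B_{i,\alpha}+z$, over all $i$, $\alpha$ and $z\in\Z^{d-1}$. The doubled cylinders are pairwise disjoint. For different directions this uses $d\ge3$: the two cylinders have a common transversal coordinate, which lies in disjoint intervals modulo $1$.

Let $e$ be an edge of $\Gamma$ starting at $x$ in direction $i$. To $(e,\alpha)$ we assign the \emph{pipe}
\[
x+\{y:\ 1\le y_i\le m,\ (y_j)_{j\ne i}\in B_{i,\alpha}\}.
\]
To a non-isolated vertex $(x,\alpha)$ we assign a \emph{junction}. This is a connected Lipschitz open subset of the cell $x+(0,1)^d$, made of short continuations of the incident pipes and of thin tubes joining them. The tubes are compactly contained in the cell. Since $d\ge3$, the junctions in a cell can be chosen with disjoint closures, by thickening disjoint polygonal trees. We choose them independently of $m$, with tubes of total volume at most $2^{-d-1}|B(0,r/2)|$ per cell. Let $\Omega_m$ be the open set formed by all the pipes and junctions.

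Let $\mathcal T=\{t\in\{0,\dots,m-1\}^d:\sum t_j\equiv0\bmod m\}$, a set with $m^{d-1}$ elements. The translates $\Omega_m+t$, $t\in\mathcal T$, are pairwise disjoint. To see this, index the unit cells by their lower corners $z$. The junctions of $\Omega_m+t$ lie in cells with $z\equiv t$, so that $\sum z_j\equiv0\bmod m$. Its pipes in direction $i$ lie in cells with $\sum z_j\not\equiv0$ and $z_j\equiv t_j$ for $j\ne i$, and these congruences determine $t$. Pipes in different directions are disjoint, as noted above. We define
\[
\Omega=s\bigcup_{t\in\mathcal T}(\Omega_m+t)\Subset D .
\]
Let $\kappa=C_0(rs)^{d+1}$ be the torsional rigidity of the $(d-1)$-dimensional disc of radius $rs$, where $C_0$ depends only on $d$. Put
\[
\tau=n\kappa s^{1-d}=C_0(10d)^{1-d}(rs)^2 .
\]
Every ball of radius $3r$ contains a ball of radius $r/2$ disjoint from $\mathcal P$, and it meets at most $2^d$ cells. So a fixed fraction of its volume lies outside $\Omega/s$. The Poincar\'e inequality on such balls gives
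\begin{equation}\label{lambda}
\lambda(\Omega)\ge c/(rs)^2=c_d/\tau .
\end{equation}

\emph{Step 4: the limit $m\to\infty$.}
We claim that
\begin{equation}\label{pipes}
\frac{Q_{s\Omega_m}(f)}\kappa\longrightarrow\max_{\phi\text{ cycle}}\Big(2\sum\phi_{e,\alpha}f_e-\ell\sum\phi_{e,\alpha}^2\Big)=n\ell^{1-d}Q_2(f).
\end{equation}
The left-hand side is the maximum of $2\int f\cdot u-\kappa\n{\nabla u}_2^2$ over $V(s\Omega_m)$.

Given a cycle $\phi$, take in each pipe the Poiseuille flow with flux $\phi_{e,\alpha}$. The total flux into each junction is zero. By Bogovski\u\i's theorem \cite[Section III.3]{Ga}, the flow extends to a divergence-free $H^1$ field in the junction that vanishes on the walls. In units of $s$ this extension is independent of $m$. The resulting $u\in V(s\Omega_m)$ satisfies $u\wk\sum\phi_{e,\alpha}\cur e$ and $\kappa\n{\nabla u}_2^2=\ell\sum\phi_{e,\alpha}^2+O(s)$. This gives the lower bound in \eqref{pipes}.

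Now let $u$ be the maximizer. By \eqref{lambda} and $|s\Omega_m|=O(s^{d-1})$, we have $\n u_1^2\le C\kappa\n{\nabla u}_2^2=C\int f\cdot u$. So $\n u_1$ and $\kappa\n{\nabla u}_2^2$ are bounded. The fluxes of $u$ through the pipes form a cycle $\phi^m$. The first inequality of \eqref{poinc}, applied on cross-sections, gives
\[
\kappa\n{\nabla u}_2^2\ge(\ell-s)\sum(\phi_{e,\alpha}^m)^2 .
\]
Along a subsequence, $\phi^m\to\phi$, and $u$ converges weakly to a flow carried by $\Gamma$. Testing near the middle of each edge identifies this flow as $\sum\phi_{e,\alpha}\cur e$. This gives the upper bound in \eqref{pipes}.

Since $m^{d-1}\kappa/\tau=\ell^{d-1}/n$, \eqref{pipes} says that $m^{d-1}Q_{s\Omega_m}(f)/\tau\to Q_2(f)$. By disjointness,
\[
Q_\Omega(f)=\sum_{t\in\mathcal T}Q_{s\Omega_m}\big(f(\cdot+st)\big),\qquad|st|\le\sqrt d\,\ell .
\]
By \eqref{lambda} and $m^{d-1}|s\Omega_m|\le|D|$, we have $m^{d-1}Q_{s\Omega_m}(h)/\tau\le c_d^{-1}|D|\,\n h_\infty^2$ for every bounded $h$. Therefore
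\[
\limsup_{m\to\infty}\big|Q_\Omega(f)/\tau-Q_2(f)\big|\le2c_d^{-1}|D|\,\n f_\infty\sup_{|x-x'|\le\sqrt d\ell}|f(x)-f(x')| .
\]
The right-hand side is small if $\ell$ was chosen small, and $\tau\to0$ as $m\to\infty$. This completes the approximation.

Finally, $T(D^\eps)\le|D|/\lambda(D^\eps)\le C\tau_\eps$. If $\K\ne0$, the reverse bound follows from the first inequality in \eqref{apriori}, applied to some $f\in\F$ with $\K f\ne0$.
\end{proof}

The restriction to $d\ge3$ cannot be removed.

\begin{proposition}\label{prop:plane}
Let $d=2$. Suppose that $\lambda(D^\eps)\ge c/\tau_\eps$ and that $S_{D^\eps}/\tau_\eps\to\K$ in the weak operator topology of $L^2(D)^2$. Then $\K$ is zero or has infinite rank.
\end{proposition}
\begin{proof}
Let $\K f\neq0$ and $v_\eps=S_{D^\eps}f/\tau_\eps$. Then $\n{v_\eps}_2$ and $\tau_\eps\n{\nabla v_\eps}_2^2$ are bounded. Write $v_\eps=\nabla^\perp\psi_\eps$ with $\psi_\eps\in H^2(\R^2)$ vanishing outside $D$. Then $\psi_\eps\to\psi$ weakly in $H^1$, where $\nabla^\perp\psi=\K f$.

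For $\Phi\in C_c^\infty(\R)$, the field $z_\eps=\Phi'(\psi_\eps)v_\eps=\nabla^\perp\Phi(\psi_\eps)$ belongs to $V(D^\eps)$. Ladyzhenskaya's inequality $\n v_4^4\le C\n v_2^2\n{\nabla v}_2^2$ gives
\[
\tau_\eps\n{\nabla z_\eps}_2^2\le C\tau_\eps\big(\n{\nabla v_\eps}_2^2+\n{v_\eps}_4^4\big)\le C .
\]
Hence $|\int g\cdot z_\eps|^2\le CQ_{D^\eps}(g)/\tau_\eps$ for every $g\in L^2(D)^2$. Passing to the limit, we see that $\Phi'(\psi)\nabla^\perp\psi$ is orthogonal to $\ker\K$. The image of the measure $|\nabla\psi|^2dx$ under $\psi$ is nonzero and has no atoms. So these fields span an infinite-dimensional space as $\Phi$ varies.
\end{proof}

\appendix
\section{Auxiliary lemmas}
\begin{lemma}\label{lem:kernel}
Let $\theta\in C_c^\infty(-1,1)$ be even. There is a radial $\eta\in C_c^\infty(B(0,1))$ whose integral over the hyperplane $\{x\cdot n=t\}$ equals $\theta(t)$, for every unit vector $n$ and every $t\in\R$.
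\end{lemma}
\begin{proof}
Let $\theta$ be supported in $[-r,r]$ with $r<1$. Its Fourier transform is even and entire, so $F(\zeta)=\hat\theta(\sqrt{\zeta\cdot\zeta})$ is entire on $\mathbb C^d$. Since $|\operatorname{Im}\sqrt{\zeta\cdot\zeta}|\le|\operatorname{Im}\zeta|$, we have $|F(\zeta)|\le Ce^{r|\operatorname{Im}\zeta|}$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Ho}, $F=\hat\eta$ for a distribution $\eta$ supported in $\{|x|\le r\}$. On $\R^d$ the function $F$ is radial and rapidly decreasing, so $\eta$ is radial and smooth. The identity $\hat\eta(sn)=\hat\theta(s)$ gives the hyperplane integrals.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $d\ge3$. Let $X_1,\dots,X_p\subset\overline D$ be compact sets with finite pairwise intersections. For each $l$, let $b_l$ be a permeability without atoms carried by $X_l$, and let $\phi_l\in C^\infty(\R^d)$. Suppose that at each point $z$ lying in more than one of the sets, one of the following holds.
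\begin{enumerate}
\item The values $\phi_l(z)$ agree for all $l$ with $z\in X_l$.
\item The point $z$ lies in exactly two of the sets. For one of them, $b_l\le CI\,\HH^{d-1}|_H$ near $z$, where $H$ is a hyperplane through $z$.
\end{enumerate}
Then $b=\sum b_l$ satisfies $Q_b(g)\le\sum_l\n{g-\nabla\phi_l}_{b_l}^2$ for every $g\in\F$.
\end{lemma}
\begin{proof}
We modify the functions $\phi_l$ twice, each time changing $\nabla\phi_l$ arbitrarily little in $L^2(b_l)$.

Points have zero capacity in dimension $d-1\ge2$. So in case 2 there are smooth functions $\chi$, radial about $z$, with $\chi(z)=1$, arbitrarily small support, and arbitrarily small $\int_H|\nabla\chi|^2\,d\HH^{d-1}$. Adding a fixed multiple of $\chi$ to $\phi_l$, we reduce to case 1.

Next, let $\zeta\in C_c^\infty(\R^d)$ be equal to $1$ near $0$. For each common point $z\in X_l$, subtract $\zeta((\cdot-z)/r)(\phi_l-\phi_l(z))$ from $\phi_l$. The gradient of this correction is bounded uniformly in $r$, and its support shrinks to $z$. Since $b_l$ has no atoms, it tends to zero in $L^2(b_l)$ as $r\to0$.

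Now any two of the functions coincide near the intersection of their sets. By compactness, they coincide on the intersection of sufficiently small neighborhoods of these sets. So there is $\phi\in C^\infty(\R^d)$ equal to $\phi_l$ near $X_l$ for every $l$. We use it in the definition of $Q_b(g)$.
\end{proof}

\end{document}
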